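\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CID}{\mathsf{CID}}
\newcommand{\od}{\overline{d}}
\newcommand{\oPhi}{\overline{\Phi}}
\newcommand{\bcr}{\beta_{\mathrm{cr}}}

\begin{document}
\title{The DNA Storage Channel: Short Proofs of the Capacity Bounds, and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pool of $M$ unordered molecules of length $\beta\log M$ is sampled $\alpha M$ times, and each sample is read through a discrete memoryless channel. Weinberger and Merhav stated an upper and a lower bound on the capacity of this channel, which agree for large $\beta$. We give a short, self-contained proof of their upper bound, in a stronger form and without their positivity assumption on the channel. It rests on one inequality for shuffled outputs. The stronger form shows that their lower bound is false in general, so that bound cannot be proved as stated. A second short argument proves a corrected lower bound, with an error exponent, which equals theirs whenever theirs is positive and true. The two new bounds match, and so determine the capacity for all parameters.
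\end{abstract}

\section{Introduction}

The reader of a DNA storage system receives noisy copies of randomly chosen molecules, and is not told where each copy came from. The capacity of the system measures the cost of this missing information. Suppose that there are $M$ molecules of length $L=\beta\log M$, and $\alpha M$ reads. Naming one molecule takes $\log M$ nats, which is $1/\beta$ per symbol. This paper shows that the price is paid either once per molecule or once per read, whichever leaves the smaller rate.

\subsection{Known Results}

Shomorony and Heckel \cite{SH21} and Lenz, Siegel, Wachter-Zeh and Yaakobi \cite{L19,L20,L23} found the capacity for binary symmetric sequencing when the noise is low relative to $\beta$. Weinberger and Merhav \cite{WM} treated an arbitrary discrete memoryless channel (DMC) $W$. Let $I_d(P)$ be the mutual information between a symbol of law $P$ and $d$ independent readings of it, let $\pi_\alpha$ be the Poisson law of mean $\alpha$, and put
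\begin{gather}
\oPhi(P):=\sum_{d\ge1}\pi_\alpha(d)\Big(I_d(P)-\frac1\beta\Big),\\
\CID_d(P):=2I_d(P)-I_{2d}(P),\qquad
\Omega_d(P):=\Big[\min\Big\{\frac1\beta,\ \frac2\beta-\CID_d(P)\Big\}\Big]_+ .
\end{gather}
The main claims of \cite{WM} about the capacity $C$ are as follows (we use the numbering of the arXiv version):
\begin{align}
C&\ge\max_P\ \oPhi(P) &&\text{\cite[Thm.~5]{WM}},\label{eq:WMlow}\\
C&\le\max_P\Big\{\oPhi(P)+\sum_{d\ge1}\pi_\alpha(d)\,\Omega_d(P)\Big\} &&\text{\cite[Thm.~10]{WM}}.\label{eq:WMup}
\end{align}
The second is stated for channels $W$ with no zero entry. The two bounds agree once $\beta$ reaches a critical value $\bcr$ \cite[Cor.~11]{WM}, and the first is derived from an error exponent \cite[Thm.~8]{WM}.

The closest recent work is by Liu and Raviv \cite{LR}. They settled the converse for the binary symmetric channel (BSC) when every molecule is read exactly once. They note that their argument uses properties of the BSC, and leave other channels and random numbers of reads open.

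\subsection{Contributions}

We prove that for every $\alpha,\beta>0$ and every DMC,
\begin{equation}\label{eq:main}
C=\bigg[\max_P\sum_{d\ge1}\pi_\alpha(d)\min\Big\{I_d(P)-\frac1\beta,\ d\Big(I_1(P)-\frac1\beta\Big)\Big\}\bigg]_+ .
\end{equation}

\paragraph*{Upper bound (converse)}
The upper bound in \eqref{eq:main} implies \eqref{eq:WMup} at full strength, and allows zeros in $W$. The only proof of \eqref{eq:WMup} that we know is the one in \cite{WM}. Like the converses in \cite{SH21,L19,GPRK}, it splits the molecules into close and far ones. It also uses a channel-dependent distance, the blowing-up lemma, an estimate of the equivocation of a permutation, and three stages of mutual-information bounds. We replace all of this by a single application of Lemma~\ref{lem:shuffle}.

\paragraph*{Lower bounds (achievability)}
The bound \eqref{eq:WMlow} is false in general, already for a BSC (Example~\ref{ex}). We prove the corrected bound and a corrected error exponent by one random-coding argument, without the method of types. Corollary~\ref{cor:cap} says exactly when \eqref{eq:WMlow} holds. In particular, the capacity formula of \cite[Cor.~11]{WM} is correct, and is valid from $\bcr/2$ on.

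\paragraph*{Scope}
No result of \cite{WM} is used. Our decoder depends on $W$, whereas the one in \cite{WM} is universal. We do not treat the exponent for idealized sampling in \cite[Thm.~9]{WM}.

\subsection{Other Related Work}

Our ingredients are known. Revealing clusters of reads to the decoder is an idea of \cite{L19}, also used in \cite{WM}. Comparing a shuffled output with an i.i.d.\ one, and then covering the possible output laws, is the method of \cite{TP,HN} for permutation channels; see also \cite{YB}. Approximating an output law by a few random inputs is soft covering \cite{Wy,HV}. The symmetry step \eqref{eq:sym} is the one behind multi-sample bounds on mutual information \cite{Poole}. The BSC counterpart of Lemma~\ref{lem:shuffle} is \cite[Prop.~1]{LR}, which has priority for that channel. We compare only with its statement, and its proof may share ideas with ours.

In the direct part, the outage viewpoint and the use of Poissonization follow \cite{WM}, and Step~3 is the deletion method of Janson and Ruci\'nski \cite{JR}. For background, and for the conjecture that expressions like \eqref{eq:WMlow} give the capacity in general, see \cite{SH22,LHS}.

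\subsection{Outline}

Sec.~\ref{sec:model} defines the model. Secs.~\ref{sec:low} and~\ref{sec:up} state the lower and upper bounds, Sec.~\ref{sec:mod} treats modulo-additive channels and gives the counterexample, and Sec.~\ref{sec:sum} concludes. The two main proofs are in Appendices~\ref{app:low} and~\ref{app:up}, and are independent of each other.

\section{Problem Formulation}\label{sec:model}

\subsection{Notation Conventions}

Logarithms are natural, $[K]:=\{1,\dots,K\}$, $[a]_+:=\max\{a,0\}$, and $h_b$ is the binary entropy. Divergence is written $D(\cdot\|\cdot)$. The type $P_x$ of a word $x$ is its empirical distribution. As in \cite{WM}, we ignore the rounding of large numbers to integers.

\subsection{Formulation of the DNA Storage Channel}

Fix $\alpha,\beta>0$ and a DMC $W\colon\X\to\Y$ with finite alphabets. Let $L=\beta\log M$ and $N=\alpha M$. A codeword is a tuple $\mathbf x=(x_1,\dots,x_M)$ of molecules $x_m\in\X^L$. The channel draws $U_1,\dots,U_N$ independently and uniformly from $[M]$. It outputs $\mathbf Y=(Y_1,\dots,Y_N)$, where the reads $Y_n\sim W^L(\cdot|x_{U_n})$ are conditionally independent. We write $S_m$ for the number of $n$ with $U_n=m$.

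A code of rate $R$ has $e^{MLR}$ codewords. The capacity $C$ is the supremum of the rates at which the maximal error probability $\mathsf{pe}$ can be made to vanish as $M\to\infty$. The reliability function $E^*(R)$ is the supremum of $\liminf_M-\frac1M\log\mathsf{pe}$ over sequences of codes of rate $R$.

For a law $P$ on $\X$, the law of $j$ reads of a molecule $x$, and its average over $x$, are
\begin{equation}
V_j(y_1,\dots,y_j|x):=\prod_{i=1}^jW^L(y_i|x),\qquad Q_{P,j}:=\sum_xP^L(x)V_j(\cdot|x).
\end{equation}
For $j=0$ both are the point mass on the empty tuple, and $I_0:=0$.

\section{Lower Bounds}\label{sec:low}

Put $\phi_0:=0$ and, for $d\ge1$,
\begin{equation}
\phi_d(P):=\min\Big\{I_d(P)-\frac1\beta,\ d\Big(I_1(P)-\frac1\beta\Big)\Big\},\qquad
\Phi(P):=\sum_{d\ge1}\pi_\alpha(d)\phi_d(P).
\end{equation}
The series for $\Phi$ and $\oPhi$ converge uniformly, so both are continuous and attain their maxima. We omit $P$ when it is fixed.

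\begin{lem}\label{lem:phi}
For every $P$:
\begin{enumerate}
\item[(a)] $I_d$ is nondecreasing and concave in $d$, and $I_d\le\log|\X|$. Also, $\CID_1\le\CID_d\le I_d$ for $d\ge1$.
\item[(b)] All $\phi_d$, $d\ge1$, have the sign of $I_1-1/\beta$. If it is positive, then $\phi_d$ is nondecreasing in $d$.
\item[(c)] If $j_1,\dots,j_r\ge1$ have sum $d$, then $\sum_i(I_{j_i}-1/\beta)\ge\phi_d$.
\item[(d)] $\Phi\le\oPhi$. If $\CID_1\ge1/\beta$, then $\phi_d=I_d-1/\beta$ for all $d\ge1$. Otherwise $\Phi<\oPhi$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Let $Z_1,Z_2,\dots$ be independent readings of a symbol $X\sim P$. The increment $I_{d+1}-I_d$ equals $H(Z_{d+1}|Z_1,\dots,Z_d)-H(Z_1|X)$. It is nonnegative, and it is nonincreasing in $d$ because the readings are exchangeable. Also, $\CID_d=I(Z_1,\dots,Z_d;Z_{d+1},\dots,Z_{2d})$ is nondecreasing, and is at most $I_d$ since $I_{2d}\ge I_d$. This gives (a), and (b) follows.

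For (c), the concave function $j\mapsto I_j-1/\beta-j\phi_d/d$ is nonnegative at $j=1$ and $j=d$, hence in between. Sum it over $j_1,\dots,j_r$.

For (d), $\CID_1\ge1/\beta$ means $I_2-I_1\le I_1-1/\beta$. Concavity then gives $I_d-1/\beta\le d(I_1-1/\beta)$ for all $d\ge1$. Otherwise $\phi_2<I_2-1/\beta$.
\end{IEEEproof}

\subsection{A Lower Bound on the Capacity}

\begin{thm}\label{thm:low}
$C\ge\max_P\Phi(P)$.
\end{thm}

This is a consequence of Theorem~\ref{thm:exp} below.

\paragraph*{Comparison to previous results}
The second term in $\phi_d$ is absent from \eqref{eq:WMlow}. The omission comes from the proof of \cite[Prop.~15]{WM}, which bounds the number of vectors $U^N$ with given counts $S_m$ by $N^{M-q_0}$, where $q_0$ molecules are unread. Base and exponent are interchanged there: the valid bound is $(M-q_0)^N$. For instance, if all $S_m=2$, then the number is $(2M)!/2^M=e^{2M\log M+O(M)}$. The extra factor counts the ways of grouping reads into clusters, and it matters when the reads are too noisy to be clustered.

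\subsection{A Lower Bound on the Reliability Function}

\begin{thm}\label{thm:exp}
For every $P$ and every $0<R<\Phi(P)$,
\begin{equation}\label{eq:exp}
E^*(R)\ \ge\ \inf\Big\{D(\theta\|\pi_\alpha)\colon\ \sum_{d\ge0}\theta_d\,\phi_d(P)<R\Big\}\ >\ 0,
\end{equation}
where $\theta$ ranges over strictly positive laws on $\{0,1,2,\dots\}$.
\end{thm}

By the chain rule, $D(\theta\|\pi_\alpha)$ is the sum of binary divergences that appears in \cite[Thm.~8]{WM}. So, by Lemma~\ref{lem:phi}(d), \eqref{eq:exp} is the exponent claimed there for every $P$ with $\CID_1(P)\ge1/\beta$.

\paragraph*{Proof outline and main ideas}
The decoder scores each molecule of a candidate codeword separately, and awards $e^{L\phi_d}$ for each set of $d$ reads that fits it. A stored molecule earns this award from its own reads. By Lemma~\ref{lem:phi}(c), the expected score of an unrelated molecule is only $e^{o(L)}$. No clustering is attempted. The details are in Appendix~\ref{app:low}.

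\section{An Upper Bound on Capacity}\label{sec:up}

\begin{thm}\label{thm:up}
$C\le\max_P\sum_{d\ge1}\pi_\alpha(d)[\phi_d(P)]_+=[\max_P\Phi(P)]_+$.
\end{thm}

The equality is Lemma~\ref{lem:phi}(b), and the inequality is proved in Appendix~\ref{app:up}.

\begin{cor}\label{cor:WM}
The bound \eqref{eq:WMup} holds for every DMC $W$.
\end{cor}

\begin{IEEEproof}
It suffices to check that $[I_d-1/\beta]_+\le I_d-1/\beta+\Omega_d$. This is clear if $I_d\ge1/\beta$. Otherwise $\CID_d\le I_d<1/\beta$, so $\Omega_d=1/\beta$ and the right side is $I_d\ge0$.
\end{IEEEproof}

\paragraph*{The main ideas of the proof}
Show the decoder about $M/L$ molecules, picked at random from the codeword. This costs $O(M)$ nats, a negligible part of $ML$. Where the output law of the pool is made up of many molecules, the sample already predicts it. Elsewhere it is made up of few, each with weight $1/M$, and this weight removes about $\log M$ nats from the information in a read. Lemma~\ref{lem:shuffle} covers both cases in one inequality. We apply it to clusters of reads or to single reads, whichever is better for the molecule at hand.

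\paragraph*{The gap between the upper and the lower bound}
Theorems~\ref{thm:low} and~\ref{thm:up} leave no gap, and prove \eqref{eq:main}. To compare with \cite[Cor.~11]{WM}, recall that $\bcr$ is defined there as the least $\beta$ at which the chosen maximizer in \eqref{eq:WMup} has $\CID_1\ge2/\beta$. Call this maximizer $P^*$.

\begin{cor}\label{cor:cap}
\begin{enumerate}
\item[(a)] If some maximizer of $\oPhi$ has $\CID_1\ge1/\beta$, then $C=\max_P\oPhi(P)$.
\item[(b)] If none does and $\max_P\oPhi(P)>0$, then \eqref{eq:WMlow} is false.
\item[(c)] $C=\oPhi(P^*)$ for all $\beta\ge\bcr/2$.
\end{enumerate}
\end{cor}

\begin{IEEEproof}
At the maximizer in (a) we have $I_1\ge\CID_1\ge1/\beta$, and so $\Phi=\oPhi\ge0$ by Lemma~\ref{lem:phi}. Since $\Phi\le\oPhi$ everywhere, \eqref{eq:main} gives the claim. In (b), Lemma~\ref{lem:phi}(d) gives $\Phi(P)<\max\oPhi$ for every $P$, and so $C<\max\oPhi$.

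For (c), at $\beta=\bcr$ all $\Omega_d(P^*)$ vanish by Lemma~\ref{lem:phi}(a). Since $\Omega_d\ge0$, the law $P^*$ maximizes $\oPhi$. The maximizers of $\oPhi$ do not depend on $\beta$, so (a) applies whenever $1/\beta\le2/\bcr$.
\end{IEEEproof}

\section{Modulo-Additive Sequencing Channels}\label{sec:mod}

Suppose that $W$ adds independent noise modulo $|\X|$. Each $I_d(P)$ is concave in $P$ and invariant under cyclic shifts, so the uniform law maximizes all $I_d$, and hence all $\phi_d$. With all quantities evaluated at this law,
\begin{equation}
\begin{cases}
C=0, & \beta\le1/I_1,\\
0<C=\Phi<\oPhi, & 1/I_1<\beta<1/\CID_1,\\
C=\oPhi, & \beta\ge1/\CID_1.
\end{cases}
\end{equation}
The last line was stated for $\beta>2/\CID_1$ in \cite[Prop.~13]{WM}.

\begin{example}[A counterexample to \eqref{eq:WMlow}]\label{ex}
For the BSC with crossover probability $w$,
\[
I_1=\log2-h_b(w),\qquad \CID_1=\log2-h_b(2w(1-w)).
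\]
At $w=1/4$ the two thresholds are $1/I_1\approx7.64$ and $1/\CID_1\approx31.7$. Take $\beta=4$. Then $C=0$ for every $\alpha$. But $I_d\to\log2$ as $d\to\infty$, so the right side of \eqref{eq:WMlow} tends to $\log2-1/4>0$ as $\alpha\to\infty$.
\end{example}

\section{Summary and Open Problems}\label{sec:sum}

The capacity of the DNA storage channel is \eqref{eq:main}. The upper bound of \cite{WM} and its capacity formula for large $\beta$ follow, while its lower bound needs a second term. We leave two questions open:
\begin{enumerate}
\item What is the exact reliability function? The bound \eqref{eq:exp} does not use the constraint $\sum_mS_m=N$.
\item What is the second-order term? Our converse has a remainder of order $M\sqrt L$ nats.
\end{enumerate}

\appendices

\section{Proofs of Lower Bounds}\label{app:low}

Fix $P$ with $\Phi(P)>0$, and write $Q_j=Q_{P,j}$. By Lemma~\ref{lem:phi}, $0=\phi_0<\phi_1\le\phi_2\le\dots\le\log|\X|$.

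\subsection{Random-Coding Error Probability}

\begin{prop}\label{prop:rc}
For all $R,\eta>0$ there is $c>0$ such that, for all large $M$, some code of rate $R$ has
\begin{equation}
\mathsf{pe}\le2\,\P\Big[\frac1M\sum_m\phi_{S_m}<R+\eta\Big]+e^{-cML}.
\end{equation}
\end{prop}

\begin{IEEEproof}
Choose $\od\ge1$ with $\phi_d\le\phi_{\od}+\eta/2$ for all $d$, and define $\epsilon$ by $(\od+3+2\log|\X|)\epsilon=\eta/2$. Draw $2e^{MLR}$ codewords with i.i.d.\ symbols of law $P$.

Given the output, say that a set $\J\subseteq[N]$ \emph{fits} $x\in\X^L$ if $|\J|\le\od$ and
\begin{equation}\label{eq:fit}
V_j(Y_{\J'}|x)\ge e^{L(I_j-\epsilon)}Q_j(Y_{\J'})\qquad\text{for all }\emptyset\ne\J'\subseteq\J,\text{ where }j=|\J'|.
\end{equation}
The empty set fits every $x$. For $\T\subseteq[N]$, define a score and its mean under $P^L$:
\begin{equation}
g_\T(x):=\sum_{\J\subseteq\T}e^{L\phi_{|\J|}}\mathbf 1\{\J\text{ fits }x\}\ \ge1,\qquad
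\overline g_\T:=\sum_{\J\subseteq\T}a_\J,
\end{equation}
where $a_\J:=e^{L\phi_{|\J|}}P^L\{x\colon\J\text{ fits }x\}$ depends only on $Y_\J$. The decoder picks a codeword that maximizes
\begin{equation}
\Lambda(\mathbf x):=\max_{\T\subseteq[N]}\ \prod_{m=1}^M\frac{g_\T(x_m)}{\overline g_\T}.
\end{equation}

\emph{Step 1: Wrong codewords.}
A wrong codeword is independent of $\mathbf Y$. Given $\mathbf Y$, each of the $2^N$ products therefore has mean $1$. By Markov's inequality and the union bound, the probability that some wrong codeword has $\Lambda\ge e^{ML(R+\epsilon)}$ is at most $2^{N+1}e^{-\epsilon ML}$.

Now condition on any value of $U^N$ with $\frac1M\sum_m\phi_{S_m}\ge R+\eta$. We show that the stored codeword $\mathbf X$ reaches this threshold. Let $\K_m$ index the first $\min\{S_m,\od\}$ reads of molecule $m$. The pairs $(X_m,Y_{\K_m})$ are independent over $m$. For $\F\subseteq[M]$, put $\T(\F):=\bigcup_{m\notin\F}\K_m$.

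\emph{Step 2: The mean score.}
Let $\J\subseteq\T(\emptyset)$, with $|\J|\le\od$, meet exactly $r$ of the sets $\K_m$, in $j_1,\dots,j_r$ elements. These $r$ groups of reads are independent, with laws $Q_{j_1},\dots,Q_{j_r}$. For a fixed word $x$, the $i$th group satisfies the inequality in \eqref{eq:fit} with probability at most $e^{-L(I_{j_i}-\epsilon)}$, because $V_{j_i}(\cdot|x)$ has total mass $1$. By Lemma~\ref{lem:phi}(c) and $e^{L/\beta}=M$,
\begin{equation}
\E[a_\J]\le\exp\Big(L\phi_{|\J|}-L\sum_i(I_{j_i}-\epsilon)\Big)\le M^{-r}e^{r\epsilon L}.
\end{equation}
There are at most $(2^{\od}M)^r$ such sets $\J$. Hence, for large $M$,
\begin{equation}
\E\big[\overline g_{\T(\emptyset)}\big]\le\sum_{r=0}^{\od}\big(2^{\od}e^{\epsilon L}\big)^r\le e^{(\od+1)\epsilon L}=:\mu .
\end{equation}

\emph{Step 3: Deletion.}
Let $t:=\mu e^{\epsilon L}$ and $\ell:=\lfloor\epsilon M/\od\rfloor$. We claim that, with probability at least $1-e^{-\epsilon L\ell}$,
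\begin{equation}\label{eq:del}
\overline g_{\T(\F)}\le t\quad\text{for some }\F\text{ with }|\F|\le\epsilon M .
\end{equation}
(For the capacity alone, Markov's inequality with $\F=\emptyset$ would suffice.) Let $\Gamma$ be the sum of $a_{\J_1}\cdots a_{\J_\ell}$ over all $\ell$-tuples of subsets of $\T(\emptyset)$, each of size at most $\od$, such that no $\K_m$ meets two of them. The factors of each term are independent, so $\E[\Gamma]\le\mu^\ell$. Any $\ell-1$ of the subsets meet at most $\epsilon M$ of the $\K_m$. So if \eqref{eq:del} fails, summing over $\J_\ell$, then over $\J_{\ell-1}$, and so on, gives $\Gamma\ge t^\ell$. By Markov's inequality, this has probability at most $(\mu/t)^\ell$, as claimed.

\emph{Step 4: The stored codeword.}
For $\J'\subseteq\K_m$ of size $j$, the quantity $\log\big(V_j(Y_{\J'}|X_m)/Q_j(Y_{\J'})\big)$ is a sum of $L$ bounded i.i.d.\ terms of mean $I_j$. By Hoeffding's inequality, $\K_m$ fails to fit $X_m$ with probability at most $2^{\od}e^{-c_1L}$, for some $c_1>0$. So at most $\epsilon M$ molecules fail, except with probability $2^M(2^{\od}e^{-c_1L})^{\epsilon M}$.

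Suppose that this event and \eqref{eq:del} both hold. For all but $2\epsilon M$ indices $m$, the set $\K_m$ lies in $\T(\F)$ and fits $X_m$. For these,
\[
g_{\T(\F)}(X_m)\ge e^{L\phi_{|\K_m|}}\ge e^{L(\phi_{S_m}-\eta/2)}.
\]
The other scores are at least $1$. Therefore
\begin{equation}
\frac{\log\Lambda(\mathbf X)}{ML}\ge\frac1M\sum_m\phi_{S_m}-\frac\eta2-2\epsilon\log|\X|-(\od+2)\epsilon\ \ge\ R+\epsilon .
\end{equation}
The exceptional probabilities in Steps 1, 3 and 4 sum to at most $\frac12e^{-cML}$ for some $c>0$, uniformly in $U^N$. Choose a codebook that is at least as good as the average, and discard the worse half of its codewords.
\end{IEEEproof}

\subsection{Proof of Theorems~\ref{thm:low} and~\ref{thm:exp}}

The vector $(S_m)$ is distributed as $M$ independent Poisson variables of mean $\alpha$, conditioned to have sum $N$ \cite[Thm.~5.6]{MU}. The conditioning event has probability $N^Ne^{-N}/N!\ge1/(e\sqrt N)$. Let $Z(\lambda):=\sum_d\pi_\alpha(d)e^{-\lambda\phi_d}$. For $\lambda\ge0$, Chernoff's bound gives
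\begin{equation}
\P\Big[\frac1M\sum_m\phi_{S_m}<R+\eta\Big]\le e\sqrt N\,\big(e^{\lambda(R+\eta)}Z(\lambda)\big)^M .
\end{equation}
By Proposition~\ref{prop:rc}, letting $\eta\downarrow0$, we get $E^*(R)\ge-\lambda R-\log Z(\lambda)$.

Put $\theta^\lambda_d:=\pi_\alpha(d)e^{-\lambda\phi_d}/Z(\lambda)$. As $\lambda$ goes from $0$ to $\infty$, the mean of $\phi_d$ under $\theta^\lambda$ decreases strictly and continuously from $\Phi(P)$ to $0$. Choose $\lambda$ so that it equals $R$. Then
\[
-\lambda R-\log Z(\lambda)=D(\theta^\lambda\|\pi_\alpha)=\lim_{\lambda'\downarrow\lambda}D(\theta^{\lambda'}\|\pi_\alpha),
\]
and each $\theta^{\lambda'}$ with $\lambda'>\lambda$ is feasible in \eqref{eq:exp}. This proves the first inequality in \eqref{eq:exp}. Every feasible $\theta$ is at $\ell_1$ distance at least $(\Phi(P)-R)/\log|\X|$ from $\pi_\alpha$, so Pinsker's inequality proves the second. Thus every $R<\Phi(P)$ is achievable, which is Theorem~\ref{thm:low}. \hfill$\blacksquare$

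\section{Proof of Theorem~\ref{thm:up}}\label{app:up}

\subsection{An Inequality for Shuffled Outputs}

\begin{lem}\label{lem:shuffle}
Let $V\colon\mathcal A\to\mathcal B$ be a channel with finite alphabets. Let $A^n=(A_1,\dots,A_n)$ have any joint law, let $B_i\sim V(\cdot|A_i)$ be conditionally independent, and let $\tilde B^n$ list the $B_i$ in uniformly random order. Then, for every strictly positive law $Q$ on $\mathcal B$ and every integer $k\ge1$,
\begin{equation}\label{eq:shuffle}
I(A^n;\tilde B^n)\le k\log|\mathcal A|+2n+\sum_{i=1}^n\E\bigg[\log\frac{V(B_i|A_i)}{k\,Q(B_i)}\bigg]_+ .
\end{equation}
\end{lem}

\begin{IEEEproof}
Let $Z_0,\dots,Z_k$ be the entries of $A^n$ at independent uniform positions, and let $B\sim V(\cdot|Z_0)$ be a fresh output. Write $Z=(Z_1,\dots,Z_k)$ and $\Sigma=\sum_{i=1}^kV(\cdot|Z_i)$. Define three random laws on $\mathcal B$:
\begin{equation}
\overline V:=\frac1n\sum_{i=1}^nV(\cdot|A_i),\qquad
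\hat V:=\frac{V(\cdot|Z_0)+\Sigma}{k+1},\qquad
G:=\frac{kQ+\Sigma}{2k}.
\end{equation}
Enlarging a sum over permutations to a sum over all maps $[n]\to[n]$, we bound the law of $\tilde B^n$ given $A^n$ by
\begin{equation}
p(b^n|A^n)=\frac1{n!}\sum_\sigma\prod_iV(b_i|A_{\sigma(i)})\le\frac{n^n}{n!}\prod_i\overline V(b_i)\le e^n\prod_i\overline V(b_i).
\end{equation}
Given $A^n$, the sample $Z$ is independent of $\tilde B^n$. Also, $G$ is a function of $Z$. Hence
\begin{align}
I(A^n;\tilde B^n)&\le H(Z)+I(A^n;\tilde B^n|Z)\nonumber\\
&\overset{(a)}{\le}k\log|\mathcal A|+\E\log\frac{p(\tilde B^n|A^n)}{\prod_iG(\tilde B_i)}
\ \overset{(b)}{\le}\ k\log|\mathcal A|+n+n\,\E\log\frac{\overline V(B)}{G(B)}.\label{eq:var}
\end{align}
In $(a)$, replacing the law of $\tilde B^n$ given $Z$ by $G^n$ adds a nonnegative divergence. In $(b)$ we used that $B$ and each $\tilde B_i$ have law $\overline V$ given $(A^n,Z)$.

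Now write $\overline V/G=(\overline V/\hat V)(\hat V/G)$. Given $A^n$, the variables $Z_0,\dots,Z_k$ are i.i.d., and $\hat V$ is symmetric in them. So we may average over which of them produced $B$, and get
\begin{equation}\label{eq:sym}
\E\log\frac{\overline V(B)}{\hat V(B)}=\E\sum_b\hat V(b)\log\frac{\overline V(b)}{\hat V(b)}=-\E\,D(\hat V\|\overline V)\le0 .
\end{equation}
For the second factor,
\begin{equation}\label{eq:ratio}
\frac{\hat V(B)}{G(B)}\le2\,\frac{V(B|Z_0)+\Sigma(B)}{kQ(B)+\Sigma(B)}\le2\max\bigg\{1,\frac{V(B|Z_0)}{kQ(B)}\bigg\}.
\end{equation}
The pair $(Z_0,B)$ is distributed as $(A_i,B_i)$ with $i$ uniform on $[n]$. Substituting \eqref{eq:sym} and \eqref{eq:ratio} in \eqref{eq:var}, and using $1+\log2<2$, gives \eqref{eq:shuffle}.
\end{IEEEproof}

\subsection{Upper Bound on the Mutual Information}

Let $\mathbf X$ be a uniformly chosen codeword of any code.

\emph{Step 1: Reduction to the lemma.}
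Let $\mathcal A:=\X^L\times\{0,\dots,N\}$, and let $V$ map $(x,j)$ to a $j$-tuple of reads of law $V_j(\cdot|x)$. For each molecule $x=X_m$ with $S_m=d\ge1$, create $d$ inputs to $V$ as follows:
\begin{itemize}
\item If $\phi_d(P_x)=I_d(P_x)-1/\beta$, create one input $(x,d)$ and $d-1$ inputs $(x,0)$.
\item Otherwise, create $d$ inputs $(x,1)$.
\end{itemize}
In both cases, the sum of $[I_j(P_x)-1/\beta]_+$ over the inputs $(x,j)$ just created is $[\phi_d(P_x)]_+$.

Altogether we obtain $N$ inputs $A^N$, whose second coordinates sum to $N$. Unpack the tuples in $\tilde B^N$, and put the $N$ reads in uniformly random order. Given $\mathbf X$ and $(S_m)$, the result has the law of $\mathbf Y$. By data processing, $I(\mathbf X;\mathbf Y)\le I(A^N;\tilde B^N)$.

\emph{Step 2: The contribution of one input.}
Take $k=\lceil M/L\rceil$, so that $k\log|\mathcal A|=O(M)$. There are at most $(L+1)^{|\X|}$ types of words in $\X^L$. So there is a strictly positive law $Q$ such that
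\begin{equation}
Q(b)\ge2^{-j-1}(L+1)^{-|\X|}\,Q_{P,j}(b)
\end{equation}
for every type $P$, every $j\le N$ and every $j$-tuple of reads $b$.

Fix an input $(x,j)$ with output $B$, and let $P=P_x$. The variable $\imath:=\log\big(V_j(B|x)/Q_{P,j}(B)\big)$ is a sum of $L$ independent terms, one for each position, and has mean $LI_j(P)$. Its variance is at most
\[
L\,\E\big[(\log P(X|O)-\log P(X))^2\big]\le2|\X|L .
\]
Here $X\sim P$ is one symbol, $O$ consists of $j$ readings of it, and $P(\cdot|O)$ is the posterior. The inequality holds because the two logarithms have the same sign and $s\log^2s\le1$ on $[0,1]$. Since $\log k\ge L/\beta-\log L$, we obtain
\begin{multline}
\E\bigg[\log\frac{V_j(B|x)}{kQ(B)}\bigg]_+\le L\Big[I_j(P)-\frac1\beta\Big]_++\sqrt{2|\X|L}\\
+(j+1)\log2+|\X|\log(L+1)+\log L .
\end{multline}

\emph{Step 3: Summation.}
Sum this over the $N$ inputs, recalling that their values of $j$ add up to $N$. Lemma~\ref{lem:shuffle} gives
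\begin{equation}
I(\mathbf X;\mathbf Y)\le L\sum_{m=1}^M\E\big[\phi_{S_m}(P_{X_m})\big]_++O(M\sqrt L).
\end{equation}
Each $S_m$ is independent of $X_m$ and is binomial with parameters $(N,1/M)$, a law that tends to $\pi_\alpha$ in total variation. Moreover, $0\le[\phi_d]_+\le\log|\X|$. Therefore, uniformly over codes,
\begin{equation}
\frac{I(\mathbf X;\mathbf Y)}{ML}\le\max_P\sum_{d\ge1}\pi_\alpha(d)[\phi_d(P)]_++o(1).
\end{equation}
Fano's inequality, $(1-\mathsf{pe})MLR\le I(\mathbf X;\mathbf Y)+\log2$, completes the proof. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{GPRK} K.~Goyal, S.~Pearson, J.~Ribeiro, and S.~Kas Hanna. The synthesis--sequencing channel for DNA-based data storage. arXiv:2606.07216, 2026.

\bibitem{HV} T.~S. Han and S.~Verd\'u. Approximation theory of output statistics. \emph{IEEE Trans. Inf. Theory}, 39(3):752--772, 1993.

\bibitem{HN} Y.~Han and J.~Niles-Weed. Approximate independence of permutation mixtures. arXiv:2408.09341, 2024.

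\bibitem{JR} S.~Janson and A.~Ruci\'nski. The deletion method for upper tail estimates. \emph{Combinatorica}, 24(4):615--640, 2004.

\bibitem{L19} A.~Lenz, P.~H. Siegel, A.~Wachter-Zeh, and E.~Yaakobi. An upper bound on the capacity of the DNA storage channel. In \emph{IEEE Information Theory Workshop}, 2019.

\bibitem{L20} A.~Lenz, P.~H. Siegel, A.~Wachter-Zeh, and E.~Yaakobi. Achieving the capacity of the DNA storage channel. In \emph{IEEE ICASSP}, pages 8846--8850, 2020.

\bibitem{L23} A.~Lenz, P.~H. Siegel, A.~Wachter-Zeh, and E.~Yaakobi. The noisy drawing channel: Reliable data storage in DNA sequences. \emph{IEEE Trans. Inf. Theory}, 69(5), 2023.

\bibitem{LHS} K.~Levick, R.~Heckel, and I.~Shomorony. Achieving the capacity of a DNA storage channel with linear coding schemes. arXiv:2112.01630, 2021.

\bibitem{LR} J.~Liu and N.~Raviv. The capacity of the noisy torn paper channel and the noisy shuffling channel. arXiv:2610.19300, 2026.

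\bibitem{MU} M.~Mitzenmacher and E.~Upfal. \emph{Probability and Computing}. Cambridge University Press, 2017.

\bibitem{Poole} B.~Poole, S.~Ozair, A.~van~den Oord, A.~Alemi, and G.~Tucker. On variational bounds of mutual information. In \emph{International Conference on Machine Learning}, 2019.

\bibitem{SH21} I.~Shomorony and R.~Heckel. DNA-based storage: Models and fundamental limits. \emph{IEEE Trans. Inf. Theory}, 67(6):3675--3689, 2021.

\bibitem{SH22} I.~Shomorony and R.~Heckel. Information-theoretic foundations of DNA data storage. \emph{Foundations and Trends in Communications and Information Theory}, 2022. arXiv:2211.05552.

\bibitem{TP} J.~Tang and Y.~Polyanskiy. Capacity of noisy permutation channels. arXiv:2111.00559, 2021.

\bibitem{WM} N.~Weinberger and N.~Merhav. The DNA storage channel: Capacity and error probability bounds. \emph{IEEE Trans. Inf. Theory}, 68(9), 2022. arXiv:2109.12549.

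\bibitem{Wy} A.~D. Wyner. The common information of two dependent random variables. \emph{IEEE Trans. Inf. Theory}, 21(2):163--179, 1975.

\bibitem{YB} Y.~Yang and A.~Barron. Information-theoretic determination of minimax rates of convergence. \emph{Annals of Statistics}, 27(5):1564--1599, 1999.

\end{thebibliography}
\end{document}
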